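\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bi}{{\bar{i}}}
\newcommand{\Tx}{{\sf Tx}}
\newcommand{\Rx}{{\sf Rx}}

\begin{document}

\title{The Capacity Region of Binary and Layered Fading Interference Channels with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the capacity region of the two-user binary fading interference channel with delayed channel state information at the transmitters (Delayed-CSIT) for every joint distribution of the four links. This closes the weak-interference case left open by Vahid, Maddah-Ali, and Avestimehr. Their outer-bound is loose in part of that regime, and we find exactly where. The result is a special case of a capacity theorem for all injective deterministic interference channels with a stationary ergodic state, which also gives the capacity region of the fading linear deterministic channel with any number of layers. For Gaussian interference channels with Delayed-CSIT and an arbitrary i.i.d.\ fading law, we characterize the capacity region to within one bit per receive antenna. With single antennas, we give an explicit region within $7.2$ bits. All the achievability results come from one tree code, in which each transmitter superimposes its message on a function of the interference it has already caused.
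\end{abstract}

\section{Introduction}

In a fast-fading network, a report of the channel state is often obsolete by the time it reaches a transmitter. The report is still useful, because it tells the transmitter what each receiver has overheard. This observation yields the capacity region of the two-user erasure broadcast channel with feedback~\cite{GT}, and it increases the degrees of freedom (DoF) of multi-antenna broadcast channels~\cite{MAT} and interference channels~\cite{VV}.

Exact capacity results for interference channels with Delayed-CSIT are due to Vahid, Maddah-Ali, and Avestimehr~\cite{VMA}. In their binary fading interference channel (BFIC), each of the four links is on or off at each time. They found the capacity region when the links are independent and identically distributed. For direct links that are on with probability $p_d$ and cross links that are on with probability $p_c$, they gave an outer-bound and showed that it is tight for $p_c\ge p_d/(1+p_d)$. They left open the remaining range, as well as the extensions to the fading linear deterministic channel and to the Gaussian channel.

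Several later papers address parts of this problem. Vahid and Calderbank showed that, in the homogeneous case, each transmitter needs only the past states of its two outgoing links~\cite{VC16}. They also treated a family of spatially correlated channels~\cite{VC19}. Nassirpour and Vahid extended the outer-bound to four different link probabilities and reported that a gap remains for weak cross links~\cite{NV}. For Gaussian fading, Sebastian, Karakus, and Diggavi obtained constant-gap results without instantaneous CSIT, with a gap that depends on the fading law~\cite{SKD}. Farsani obtained a one-bit result when each transmitter knows the current strength of its cross link~\cite{Farsani}.

In this paper we solve the two-user BFIC with Delayed-CSIT for all link distributions. The outer-bound of~\cite{VMA} has to be supplemented by one more inequality per user, and the resulting region is achievable. The argument does not depend on the binary alphabet or on independence over time. It gives the capacity region of every channel of El~Gamal--Costa type~\cite{EGC} with a stationary ergodic state. For Gaussian channels with i.i.d.\ fading, it gives a one-bit approximation that is uniform over all fading laws.

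Our proofs draw on several known ideas. The converse combines the single-letterization behind the entropy leakage lemma of~\cite{VMA} with the genie of~\cite{EGC,ETW,TT}. A bound of a similar kind appears at the DoF level in~\cite{VV}. The code has the superposition structure of Han and Kobayashi~\cite{HK}, but its common layer describes past interference, as in feedback schemes for broadcast channels~\cite{MAT,SW}. Sending one long message and decoding the descriptions non-uniquely follow~\cite{ADT,NNC}, and sorting wrong hypotheses by the time at which they leave the true path is classical for tree codes~\cite{Gallager}. Our layer-by-layer evaluations follow Tse and Yates~\cite{TY} and Zhu and Guo~\cite{ZG}. Linear programs indexed by past states were used for erasure broadcast channels with memory in~\cite{HS}.

Section~\ref{sec:problem} defines the channels, Section~\ref{sec:results} states the results, and Section~\ref{sec:ideas} explains the ideas informally. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the general achievability and converse proofs. Section~\ref{sec:eval} evaluates them for the binary and layered channels, and Section~\ref{sec:gauss} and the Appendix treat the Gaussian channel. Section~\ref{sec:concl} concludes.

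\section{Problem Setting}
\label{sec:problem}

We write $\bi=3-i$, $a\vee b=\max\{a,b\}$, $a^+=a\vee0$, and $X^t=(X[1],\ldots,X[t])$. Logarithms are to base $2$, and auxiliary variables take values in standard Borel spaces.

\begin{definition}
An \emph{injective interference channel with state} has a stationary ergodic state process $\{G[t]\}_{t\in\mathbb Z}$. At time $t$, transmitter $\Tx_i$ sends $X_i[t]$ and causes interference $S_i[t]$, drawn from a kernel $P_{S_i|X_i,G}$ independently for each $i$ and $t$. Receiver $\Rx_i$ observes
\begin{equation}
Y_i[t]=y_i\big(X_i[t],S_\bi[t],G[t]\big),
\end{equation}
where $y_i(x,\cdot,g)$ is one-to-one for all $x$ and $g$. The state is \emph{memoryless} if it is i.i.d.\ over time.
\end{definition}

We consider only the following channels of this form.
\begin{enumerate}
\item \emph{Deterministic channels.} All alphabets, including that of the state, are finite, and $S_i$ is a function of $(X_i,G)$.
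\item \emph{Layered channels.} These are the deterministic channels with $G=(G_{11},G_{12},G_{21},G_{22})\in\{0,\ldots,L\}^4$, $X_i\in\mathbb F_2^L$, and
\begin{equation}
S_i=\mathsf D^{L-G_{i\bi}}X_i,\qquad Y_i=\mathsf D^{L-G_{ii}}X_i\oplus S_\bi,
\end{equation}
where $\mathsf D$ is the down-shift matrix~\cite{ADT,TY}. Thus the link from $\Tx_i$ to $\Rx_j$ delivers the first $G_{ij}$ bits of $X_i$ to the lowest $G_{ij}$ positions of $Y_j$. The case $L=1$, where $Y_i=G_{ii}X_i\oplus G_{\bi i}X_\bi$, is the BFIC.
\item \emph{Gaussian channels.} The state is memoryless and consists of four complex matrices with an arbitrary joint law satisfying $\E\log(1+\|G_{ij}\|)<\infty$. We have
\begin{equation}
S_i=G_{i\bi}X_i+Z_\bi,\qquad Y_i=G_{ii}X_i+S_\bi\in\mathbb C^{N_i},
\end{equation}
with independent $\mathcal{CN}(0,I)$ noises and the power constraints $\frac1n\sum_{t=1}^n\E\|X_i[t]\|^2\le1$.
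\end{enumerate}

The messages $W_i$ are uniform on $\{1,\ldots,\lceil2^{nR_i}\rceil\}$ and independent of each other and of the state process. With Delayed-CSIT, $X_i[t]$ is a function of $(W_i,G^{t-1})$. As in~\cite{VMA}, $\Rx_i$ decodes $W_i$ from $(Y_i^n,G^n)$, and there is no output feedback. The capacity region $\mathcal C$ is the closure of the set of rate pairs for which both average error probabilities can be made to vanish as $n\to\infty$.

\begin{definition}
\label{def:law}
Let $G=G[0]$ and $\Pi_k=(G[-k],\ldots,G[-1])$. An \emph{input law} consists of an integer $k\ge0$, a variable $Q$ independent of the state process, and pairs $(U_1,X_1)$, $(U_2,X_2)$, such that
\[
(U_1,X_1),\quad (U_2,X_2),\quad G\quad\text{are conditionally independent given } T=(Q,\Pi_k).
\]
For Gaussian channels we also require $\E\|X_i\|^2\le1$. We put $K=(T,G)$.
\end{definition}

If the state is memoryless, then $\Pi_k$ can be absorbed into $Q$. In that case we take $k=0$, and $T$ is an ordinary time-sharing variable.

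Given an input law, let $S_i$ and $Y_i$ be produced by the channel. Let $\tilde S_i$ be a second, independent draw from $P_{S_i|X_i,G}$, so that $\tilde S_i=S_i$ for deterministic channels. Define
\begin{equation}
\label{eq:J}
\begin{aligned}
J_{i,1}&=I(X_i;Y_i|X_\bi,K),\\
J_{i,2}&=I(X_i;\tilde S_i,Y_i|X_\bi,U_i,K),\\
J_{i,3}&=I(X_1,X_2;Y_i|K)-I(X_\bi;\tilde S_\bi|U_\bi,K),\\
J_{i,4}&=I(X_1,X_2;\tilde S_i,Y_i|U_i,K)-I(X_\bi;\tilde S_\bi|U_\bi,K).
\end{aligned}
\end{equation}
All these mutual informations are finite for the channels above. We denote by $\mathcal R$ the closure of the set of pairs that satisfy $0\le R_i\le\min_jJ_{i,j}$, $i=1,2$, for some input law.

\section{Statement of the Main Results}
\label{sec:results}

\subsection{Benchmarks}

Call a memoryless BFIC \emph{symmetric} if its links are independent, with $\Pr[G_{ii}=1]=p_d$ and $\Pr[G_{i\bi}=1]=p_c$. Put $q_d=1-p_d$, $q_c=1-p_c$, and $A=1-q_dq_c$. The outer-bound of~\cite{VMA} is
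\begin{equation}
\label{eq:old}
0\le R_i\le p_d,\qquad p_cR_i+AR_\bi\le A^2,\qquad i=1,2.
\end{equation}
It was shown there to be tight for $p_c\ge p_d/(1+p_d)$, that is, for $p_c\ge p_dq_c$. For $p_c<p_dq_c$ and no CSIT, the largest symmetric rate is $p_dq_c$~\cite{NoCSIT}.

\subsection{Main Results}

For a memoryless BFIC with an arbitrary joint law of the links, let $p_{ij}=\Pr[G_{ij}=1]$ and
\begin{equation}
\tau_i=\E[G_{ii}\vee G_{i\bi}],\qquad \rho_i=\E[G_{ii}\vee G_{\bi i}],\qquad
\kappa_i=p_{i\bi}+\Pr[G_{ii}=1,\ G_{i\bi}=G_{\bi i}=0].
\end{equation}

\begin{theorem}
\label{thm:binary}
{\bf [Binary Fading with Arbitrary Link Statistics]} The capacity region of the memoryless BFIC with Delayed-CSIT is the set of nonnegative pairs $(R_1,R_2)$ for which there exist $b_1,b_2\in[0,1]$ such that, for $i=1,2$,
\begin{subequations}
\label{eq:bin}
\begin{align}
R_i&\le p_{ii},\label{eq:bina}\\
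R_i&\le\tau_ib_i,\label{eq:binb}\\
R_i+p_{\bi i}b_\bi&\le\rho_i,\label{eq:binc}\\
R_i+p_{\bi i}b_\bi&\le p_{\bi i}+\kappa_ib_i.\label{eq:bind}
\end{align}
\end{subequations}
The region is achievable even if $\Tx_i$ learns only the past states of its outgoing cross link $G_{i\bi}$.
\end{theorem}

\begin{remark}
Eliminating $b_1,b_2$ from \eqref{eq:bina}--\eqref{eq:binc} gives the outer-bounds of~\cite{VMA,NV}. The additional constraint is \eqref{eq:bind}. The last sentence of the theorem reduces the CSIT used in~\cite{VC16} from two links per transmitter to one.
\end{remark}

\begin{corollary}
\label{cor:sym}
{\bf [Symmetric Channels]} Let $p_d>0$, $0<p_c<1$, and $\kappa=p_c+p_dq_c^2$. The capacity region of the symmetric BFIC is given by \eqref{eq:old} together with
\begin{equation}
\label{eq:new}
\begin{aligned}
p_cR_i+\Big(\kappa+\frac{p_c^2}{A}\Big)R_\bi&\le\kappa A+p_c^2,\\
p_cR_i+\kappa R_\bi&\le(\kappa+p_c)\Big(A-\frac{p_cp_dq_c}{\kappa}\Big),
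\end{aligned}
\qquad i=1,2.
\end{equation}
The outer-bound \eqref{eq:old} alone equals the capacity region if and only if $p_c\ge p_dq_cA$.
\end{corollary}

The parameters excluded here are trivial ($p_d=0$ or $p_c=0$) or covered by~\cite{VMA} ($p_c=1$). Theorem~\ref{thm:binary} is a consequence of the following general result.

\begin{theorem}
\label{thm:det}
{\bf [Deterministic Channels]} For every injective deterministic interference channel with a stationary ergodic state and Delayed-CSIT, $\mathcal C=\mathcal R$. If the state is memoryless, then $\Tx_i$ needs to learn only $S_i^{t-1}$ before time $t$.
\end{theorem}

\begin{remark}
For a memoryless state this is a computable single-letter region. Once $Q$ and the laws of $X_1,X_2$ given $Q$ are fixed, $U_i$ enters \eqref{eq:J} through three averages. By Carath\'eodory's theorem, $U_i$ needs at most $|\mathcal X_i|+3$ values and $Q$ at most nine.
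\end{remark}

For layered channels the optimization can be carried out. Given functions $b_{i,\ell}(\Pi_k)\in[0,1]$, $1\le\ell\le L$, and a function $a$ of $G$ with values in $\{0,\ldots,L\}$, write
\begin{equation}
B_i(a)=\E\Big[\sum_{\ell=1}^{a}b_{i,\ell}(\Pi_k)\Big].
\end{equation}

\begin{theorem}
\label{thm:layer}
{\bf [Layered Channels with Spatial and Temporal Correlation]} The capacity region of a layered channel with a stationary ergodic state and Delayed-CSIT is the closure of the set of nonnegative pairs such that, for some $k$ and some such functions $b_{i,\ell}$, and for $i=1,2$,
\begin{equation}
\label{eq:layer}
\begin{aligned}
R_i&\le\E[G_{ii}],\\
R_i&\le B_i(G_{ii}\vee G_{i\bi}),\\
R_i+B_\bi(G_{\bi i})&\le\E[G_{ii}\vee G_{\bi i}],\\
R_i+B_\bi(G_{\bi i})&\le\E[G_{\bi i}]+B_i\big(G_{i\bi}\vee(G_{ii}-G_{\bi i})\big).
\end{aligned}
\end{equation}
If the state is Markov of order $k_0$, then $k=k_0$ suffices and \eqref{eq:layer} is a finite linear program. In particular, for a memoryless state the $b_{i,\ell}$ are $2L$ constants.
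\end{theorem}

Our last two results concern Gaussian channels.

\begin{theorem}
\label{thm:gauss}
{\bf [Gaussian Channels to Within One Bit per Antenna]} For every Gaussian channel with Delayed-CSIT, $\mathcal C\subseteq\mathcal R$. If $(R_1,R_2)\in\mathcal R$, then $\big((R_1-N_1)^+,(R_2-N_2)^+\big)\in\mathcal C$.
\end{theorem}

With one antenna at each node, $\mathcal R$ can be replaced by an explicit region at the cost of a larger constant. Let $\gamma_{ij}=|G_{ij}|^2$. Let $\mathcal F$ be the set of functions $f$ on $[0,\infty)$ with $f(0)=0$ and
\begin{equation}
\label{eq:class}
0\le f(s')-f(s)\le\log\frac{1+s'}{1+s}\qquad\text{for }0\le s\le s'.
\end{equation}
For $f=(f_1,f_2)\in\mathcal F^2$, define
\begin{equation}
\label{eq:F}
\begin{aligned}
F_{i,1}(f)&=\E\log(1+\gamma_{ii}),\\
F_{i,2}(f)&=\E f_i(\gamma_{ii}+\gamma_{i\bi}),\\
F_{i,3}(f)&=\E\log(1+\gamma_{ii}+\gamma_{\bi i})-\E f_\bi(\gamma_{\bi i}),\\
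F_{i,4}(f)&=1+\E\log(1+\gamma_{\bi i})+\E f_i\Big(\gamma_{i\bi}+\frac{\gamma_{ii}}{1+\gamma_{\bi i}}\Big)-\E f_\bi(\gamma_{\bi i}).
\end{aligned}
\end{equation}
Let $\mathcal L$ be the closure of the set of pairs with $0\le R_i\le\min_jF_{i,j}(f)$, $i=1,2$, for some $f\in\mathcal F^2$. These constraints are linear in $(R_1,R_2,f_1,f_2)$.

\begin{theorem}
\label{thm:explicit}
{\bf [Explicit Region for Single-Antenna Gaussian Channels]} With one antenna at each node, $\mathcal C\subseteq\mathcal L$. If $(R_1,R_2)\in\mathcal L$, then $\big((R_1-7.2)^+,(R_2-7.2)^+\big)\in\mathcal C$.
\end{theorem}

\subsection{Illustration of the Main Results}

By Corollary~\ref{cor:sym}, the largest symmetric rate of the symmetric BFIC is
\begin{equation}
\min\Big\{p_d,\ \frac{A^2}{A+p_c},\ A-\frac{p_cp_dq_c}{p_c+p_dq_c^2}\Big\}.
\end{equation}
Table~\ref{tab:ex} lists three channels in the range left open in~\cite{VMA}. The earlier outer-bound is tight for the first and loose for the other two. For $(p_d,p_c)=(1,1/4)$, the nonzero vertices of the capacity region are $(0,1)$, $(7/26,12/13)$, $(10/13,10/13)$, and their mirror images.

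\begin{table}[h]
\caption{Largest symmetric rate of the symmetric BFIC.}
\label{tab:ex}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$(p_d,p_c)$ & No CSIT~\cite{NoCSIT} & Delayed-CSIT (Corollary~\ref{cor:sym}) & Outer-bound of~\cite{VMA}\\
\hline
$(1/2,1/4)$ & $0.3750$ & $25/56\approx0.4464$ & $25/56\approx0.4464$\\
$(1/2,1/8)$ & $0.4375$ & $473/1040\approx0.4548$ & $81/176\approx0.4602$\\
$(1,1/4)$ & $0.7500$ & $10/13\approx0.7692$ & $4/5=0.8000$\\
\hline
\end{tabular}
\end{table}

\section{Overview of the Key Ideas}
\label{sec:ideas}

This section describes the memoryless BFIC informally. The proofs do not rely on it.

\subsection{Achievability}

Each transmitter uses two kinds of slots. In a fraction $b_i$ of the slots, $\Tx_i$ sends a random function of its whole message. In the others it sends a random function of $S_i^{t-1}$, the interference it has caused so far. Slots of the second kind carry information to both receivers and add nothing to the entropy of the interference, which is therefore at most $p_{i\bi}b_i$ per slot. No queues or pairings of channel realizations are needed.

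Receiver $\Rx_1$ tests hypotheses that consist of a message and a guess of $S_2^n$. A hypothesis with a wrong message may predict $S_1$ or $S_2$ correctly for a while. Once it errs on $S_j$, everything it predicts about $\Tx_j$ is independent of the truth. It is therefore always in one of four conditions, and in each it loses credibility at the following net rate:
\[
\begin{array}{c|cc}
 & S_2\text{ right so far} & S_2\text{ wrong}\\ \hline
S_1\text{ right so far} & \tau_1b_1 & p_{21}+\kappa_1b_1-p_{21}b_2\\
S_1\text{ wrong} & p_{11} & \rho_1-p_{21}b_2
\end{array}
\]
The term $-p_{21}b_2$ accounts for the number of wrong guesses of $S_2^n$. If $R_1$ is below all four entries, then all wrong messages are rejected, whenever the changes of condition occur. These are the four constraints in \eqref{eq:bin}.

\subsection{Converse}

For an arbitrary code, let $b_i$ be the time average of $H(X_i[t]|S_i^{t-1},G^{t-1})$. The interference caused by $\Tx_i$ then has entropy exactly $np_{i\bi}b_i$. The proof in~\cite{VMA} in effect uses only that $b_i\ge R_i/\tau_i$. However, a small $b_1$ has a second cost. Suppose that $\Rx_1$ is given $S_1^n$. In slots where it sees no interference, it then gains at most $b_1$ bits on average, and only if $G_{11}=1$ and $G_{12}=0$. Keeping $b_1$ and $b_2$ as variables shared by all the bounds turns this observation into \eqref{eq:bind}.

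\section{Achievability Proof of Theorem~\ref{thm:det} [Deterministic Channels]}
\label{sec:ach}

We prove an inner-bound that also applies to Gaussian channels. Fix an input law. Let $V_i$ be a \emph{description} generated from $(X_i,U_i,K)$, independently for the two users and independently of the channel noise. Define
\begin{equation}
\label{eq:I}
\begin{aligned}
I_{i,1}&=I(X_i;Y_i|U_\bi,V_\bi,K),\\
I_{i,2}&=I(X_i;V_i,Y_i|U_i,U_\bi,V_\bi,K),\\
I_{i,3}&=I(X_i,U_\bi,V_\bi;Y_i|K)-I(X_\bi;V_\bi|U_\bi,K),\\
I_{i,4}&=I(X_i,U_\bi,V_\bi;V_i,Y_i|U_i,K)-I(X_\bi;V_\bi|U_\bi,K).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:tree}
{\bf [Tree Code]} Suppose that $V_i=\phi_i(X_i,U_i,K)$ takes values in a countable set and that $H(V_i|U_i,K)<\infty$, $i=1,2$. Then the pair $R_i=(\min_jI_{i,j})^+$, $i=1,2$, belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Below, $p(\cdot|\cdot)$ denotes a conditional density of the single-letter variables, obtained by integrating the channel density against the conditional laws of the inputs. Densities are with respect to counting measure for discrete variables and Lebesgue measure for Gaussian outputs.

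\emph{Codebook.} Let $Q[t]$ be i.i.d.\ copies of $Q$. Put $T[t]=(Q[t],G[t-k],\ldots,G[t-1])$ and $K[t]=(T[t],G[t])$. The transmitters stay idle for $k$ slots before time $1$, so that they know $T[t]$ at time $t$. For each user $i$, each time $t\le n$, each string $v$ of $t-1$ descriptions, and each message $w$, draw
\[
U_i(t,v)\sim P_{U_i|T}(\cdot|T[t]),\qquad X_i(t,v,w)\sim P_{X_i|U_i,T}(\cdot|U_i(t,v),T[t]).
\]
Each draw uses its own independent uniform seed. The seeds and $Q^n$ are independent of the messages, states, and noises, and are known to all nodes. We bound the error probability averaged over them, after which a good realization can be fixed.

\emph{Encoding.} At time $t$, $\Tx_i$ sets $U_i[t]=U_i(t,V_i^{t-1})$ and sends $X_i[t]=X_i(t,V_i^{t-1},W_i)$. On learning $G[t]$, it computes $V_i[t]=\phi_i(X_i[t],U_i[t],K[t])$.

Codebook entries with time index $t$ are not used before time $t$. Hence, given $K^n$, the tuples $\Xi[t]=(U_i[t],X_i[t],V_i[t],Y_i[t])_{i=1,2}$ are independent, and each has the single-letter conditional law given $K[t]$. So $(K[t],\Xi[t])$ is distributed as the input and output of a memoryless channel driven by a stationary ergodic process. It is therefore a segment of a stationary ergodic process whose marginal is the single-letter law.

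\emph{Decoding.} We describe $\Rx_1$; the other receiver is symmetric. Since it knows $K^n$, it can compute the sequence $x_1^w[1],\ldots,x_1^w[n]$ that $\Tx_1$ would have sent for each message $w$. It outputs a message that maximizes
\begin{equation}
\Lambda(w)=\sum_{v_2^n}\ \prod_{t=1}^np\big(v_2[t],Y_1[t]\,\big|\,x_1^w[t],U_2(t,v_2^{t-1}),K[t]\big).
\end{equation}
Keeping only the term $v_2^n=V_2^n$ gives
\begin{equation}
\label{eq:true}
\Lambda(W_1)\ge\prod_{t=1}^n\nu[t],\qquad \nu[t]=p\big(V_2[t],Y_1[t]\,\big|\,X_1[t],U_2[t],K[t]\big),
\end{equation}
and $\nu[t]>0$ almost surely.

\emph{The score of a wrong message.} Condition on $\mathcal P=(W_1,W_2,K^n,\Xi^n)$. This reveals the entries $U_i(t,V_i^{t-1})$ and $X_i(t,V_i^{t-1},W_i)$. All other entries are still generated as described above, independently for different $t$. Fix $w\ne W_1$. Summing also over the string of descriptions that $w$ generates, we get
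\[
\Lambda(w)=\sum_{v_1^n,v_2^n}\prod_{t=1}^n\Phi_t,\qquad
\Phi_t=\mathbf 1\{\phi_1(X',U_1',K[t])=v_1[t]\}\;p\big(v_2[t],Y_1[t]\,\big|\,X',U_2',K[t]\big),
\]
where $U_j'=U_j(t,v_j^{t-1})$ and $X'=X_1(t,v_1^{t-1},w)$.

Fix the two strings. Let $t_j$ be the first time at which $v_j[t]\ne V_j[t]$, with $t_j=n+1$ if there is none. For $t\le t_j$ we have $U_j'=U_j[t]$, while for $t>t_j$ the entry $U_j'$ is a fresh draw. Since $w\ne W_1$, the entry $X'$ is always a fresh draw given $U_1'$. Thus $\Phi_1,\ldots,\Phi_n$ are independent given $\mathcal P$. Under the single-letter law, $(U_1,X_1)$ and $(U_2,X_2)$ are independent given $K$, so averaging over the fresh entries gives
\[
\E[\Phi_t|\mathcal P]=p\big(v_1[t],v_2[t],Y_1[t]\,\big|\,(U_j[t])_{j:\,t\le t_j},K[t]\big).
\]
Now sum over all strings with given $(t_1,t_2)$, dropping the restrictions $v_j[t_j]\ne V_j[t_j]$. This marginalizes $v_j[t]$ for every $t\ge t_j$, and yields
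\begin{equation}
\label{eq:wrong}
\E[\Lambda(w)|\mathcal P]\le\sum_{t_1,t_2=1}^{n+1}\prod_{t=1}^n\mu_{t_1t_2}[t],\qquad
\mu_{t_1t_2}[t]=p\big((V_j[t])_{j:\,t<t_j},Y_1[t]\,\big|\,(U_j[t])_{j:\,t\le t_j},K[t]\big).
\end{equation}

\emph{Error probability.} The variable $\log(\nu[t]/\mu_{t_1t_2}[t])$ is one of nine fixed functions of $(K[t],\Xi[t])$, according to whether $t$ is before, at, or after each $t_j$. Each function is a signed sum of terms $\log p(V_j|U_j,K)$ and one information density whose mean is at most $I(X_1,X_2;Y_1|K)$. So all nine are integrable. For $t\notin\{t_1,t_2\}$, their means are as follows:
\[
\begin{array}{l|l|l}
\text{range of }t & \mu_{t_1t_2} & \E\log(\nu/\mu_{t_1t_2})\\ \hline
t>t_1,\ t<t_2 & p(V_2,Y_1|U_2,K) & I(X_1;Y_1|U_2,V_2,K)\\
t<t_1,\ t<t_2 & p(V_1,V_2,Y_1|U_1,U_2,K) & H(V_1|U_1,K)+I(X_1;Y_1|U_1,V_1,U_2,V_2,K)\\
t>t_1,\ t>t_2 & p(Y_1|K) & I(X_1,U_2,V_2;Y_1|K)-H(V_2|U_2,K)\\
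t<t_1,\ t>t_2 & p(V_1,Y_1|U_1,K) & H(V_1|U_1,K)+I(X_1,U_2,V_2;Y_1|U_1,V_1,K)-H(V_2|U_2,K)
\end{array}
\]
Because $V_j$ is a function of $(X_j,U_j,K)$, these are $I_{1,1},\ldots,I_{1,4}$, in this order. Let $I^*$ be their minimum.

By the ergodic theorem, each of the nine functions $g$ satisfies $\max_{r\le n}|\sum_{t\le r}g[t]-r\E g|=o(n)$ in probability. Any pair $(t_1,t_2)$ cuts $\{1,\ldots,n\}$ into at most three intervals and at most two single points. Hence, for each $\delta>0$, the event
\[
\mathcal E=\Big\{\sum_{t=1}^n\log\frac{\nu[t]}{\mu_{t_1t_2}[t]}\ge n(I^*-\delta)\ \text{ for all }t_1,t_2\Big\}
\]
has probability tending to one, and it is determined by $\mathcal P$. An error requires $\Lambda(w)\ge\Lambda(W_1)$ for some $w\ne W_1$. By \eqref{eq:true}, \eqref{eq:wrong}, Markov's inequality given $\mathcal P$, and the union bound,
\begin{equation}
\Pr[\text{error at }\Rx_1]\le\Pr[\mathcal E^c]+2^{nR_1}(n+1)^2\,2^{-n(I^*-\delta)}.
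\end{equation}
This vanishes if $R_1<I^*-\delta$. If $I^*\le0$, we give user one a single message, which does not affect the analysis at $\Rx_2$.

For Gaussian channels, each transmitter uses energy at most $(1+\delta)n$ with probability tending to one. It falls silent rather than exceed this amount, and we append $\lceil\delta n\rceil$ idle slots. The power constraint then holds surely. Letting $\delta\to0$ completes the proof.
\end{proof}

We next compare \eqref{eq:I} with \eqref{eq:J}.

\begin{lemma}
\label{lem:gap}
If $V_i=\tilde S_i$ for $i=1,2$, then $I_{i,j}\ge J_{i,j}-\Delta_i$ for all $i,j$, where $\Delta_i=I(X_\bi;S_\bi|\tilde S_\bi,U_\bi,K)$.
\end{lemma}

\begin{proof}
Take $i=1$. Given $(X_1,K)$, the output $Y_1$ is equivalent to $S_2$. Given $K$, the tuples $(U_1,X_1,V_1)$ and $(U_2,X_2,V_2,S_2)$ are independent. Hence
\[
I(X_2;Y_1|X_1,U_2,V_2,K)=I(X_2;V_1,Y_1|X_1,U_1,U_2,V_2,K)=\Delta_1.
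\]
Also, $(U_2,V_2)$ is independent of $(U_1,X_1,V_1,Y_1)$ given $(X_2,K)$. The chain rule now gives
\begin{align*}
I_{1,1}+\Delta_1&=I(X_1,X_2;Y_1|U_2,V_2,K)\ge I(X_1;Y_1|X_2,U_2,V_2,K)=J_{1,1},\\
I_{1,2}+\Delta_1&=I(X_1,X_2;V_1,Y_1|U_1,U_2,V_2,K)\ge I(X_1;V_1,Y_1|X_2,U_1,U_2,V_2,K)=J_{1,2},
\end{align*}
as well as $I_{1,3}+\Delta_1=J_{1,3}$ and $I_{1,4}+\Delta_1=J_{1,4}$.
\end{proof}

For a deterministic channel, $V_i=\tilde S_i=S_i$ is allowed in Lemma~\ref{lem:tree}, and $\Delta_i=0$. Therefore $\mathcal R\subseteq\mathcal C$. If the state is memoryless, then $k=0$, and the encoder uses the state only through $V_i^{t-1}=S_i^{t-1}$.

\section{Converse Proof of Theorems~\ref{thm:det} and~\ref{thm:gauss}}
\label{sec:conv}

We show that $\mathcal C\subseteq\mathcal R$ for both deterministic and Gaussian channels. Consider a sequence of codes with vanishing error probabilities. For each $t$, draw $\tilde S_i[t]$ from $P_{S_i|X_i,G}(\cdot|X_i[t],G[t])$ using fresh randomness.

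Let $Q$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Set
\[
T=(Q,G[Q-n+1],\ldots,G[Q-1]),\qquad G=G[Q],\qquad U_i=\tilde S_i^{Q-1},\qquad X_i=X_i[Q],
\]
and similarly $Y_i=Y_i[Q]$ and $\tilde S_i=\tilde S_i[Q]$. By stationarity, the $n$ states listed here are independent of $Q$ and distributed as $(\Pi_{n-1},G[0])$. Given $T$, the pair $(U_i,X_i)$ depends only on $W_i$ and on the randomness used for $\tilde S_i^{Q-1}$. So we have an input law with $k=n-1$.

Given $G^t$, the messages and all signals up to time $t$ are independent of the other states. In any mutual information among these variables, conditioning on $G^n$ is therefore the same as conditioning on $G[t-n+1],\ldots,G[t]$. We use this fact in the last equality of each of the next five displays.

First, injectivity and the independence of the messages give
\begin{align}
I(W_2;Y_1^n|W_1,G^n)&=I(W_2;\tilde S_1^n,Y_1^n|W_1,G^n)=I(W_2;S_2^n|G^n)=I(W_2;\tilde S_2^n|G^n)\nonumber\\
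&=\sum_{t=1}^nI(X_2[t];\tilde S_2[t]\,|\,\tilde S_2^{t-1},G^n)=nI(X_2;\tilde S_2|U_2,K).\label{eq:leak}
\end{align}
Here we used that $X_2[t]$ is a function of $(W_2,G^{t-1})$ and that $\tilde S_2[t]$ depends on the past only through $(X_2[t],G[t])$.

Next, the outputs at time $t$ depend on the messages and the past only through the inputs and the state at time $t$. By the chain rule,
\begin{align}
I(W_1;Y_1^n|W_2,G^n)&\le\sum_tI(X_1[t];Y_1[t]\,|\,X_2[t],G^n)=nJ_{1,1},\label{eq:c1}\\
I(W_1;\tilde S_1^n,Y_1^n|W_2,G^n)&\le\sum_tI(X_1[t];\tilde S_1[t],Y_1[t]\,|\,X_2[t],\tilde S_1^{t-1},G^n)=nJ_{1,2},\label{eq:c2}\\
I(W_1,W_2;Y_1^n|G^n)&\le\sum_tI(X_1[t],X_2[t];Y_1[t]\,|\,G^n)=nI(X_1,X_2;Y_1|K),\label{eq:c3}\\
I(W_1,W_2;\tilde S_1^n,Y_1^n|G^n)&\le\sum_tI(X_1[t],X_2[t];\tilde S_1[t],Y_1[t]\,|\,\tilde S_1^{t-1},G^n)=nI(X_1,X_2;\tilde S_1,Y_1|U_1,K).\label{eq:c4}
\end{align}
Subtracting \eqref{eq:leak} from \eqref{eq:c3} and from \eqref{eq:c4} gives
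\begin{equation}
\label{eq:c5}
I(W_1;Y_1^n|G^n)\le nJ_{1,3},\qquad I(W_1;\tilde S_1^n,Y_1^n|G^n)\le nJ_{1,4}.
\end{equation}
By Fano's inequality, each left-hand side in \eqref{eq:c1}, \eqref{eq:c2}, and \eqref{eq:c5} is at least $n(R_1-\epsilon_n)^+$, where $\epsilon_n\to0$. The same argument applies to user two with the same input law. Thus $(R_1,R_2)\in\mathcal R$, and Theorem~\ref{thm:det} is proved.

\section{Proofs of Theorems~\ref{thm:binary} and~\ref{thm:layer} and of Corollary~\ref{cor:sym}}
\label{sec:eval}

\subsection{Layered and Binary Channels}

Fix an input law for a layered channel, and let $X_{i,\ell}$ be the $\ell$th bit of $X_i$. Define
\[
b_{i,\ell}(\pi)=H(X_{i,\ell}\,|\,X_{i,1},\ldots,X_{i,\ell-1},U_i,Q,\Pi_k=\pi)\in[0,1].
\]
The state $G$ is independent of $(Q,U_i,X_i)$ given $\Pi_k$. So, for every function $a$ of $G$, the chain rule gives
\begin{equation}
\label{eq:prefix}
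H(X_{i,1},\ldots,X_{i,a}\,|\,U_i,K)=B_i(a).
\end{equation}
In particular, $I(X_2;S_2|U_2,K)=B_2(G_{21})$. Given $(X_2,K)$, the pair $(S_1,Y_1)$ is equivalent to the first $G_{11}\vee G_{12}$ bits of $X_1$. Hence $J_{1,2}=B_1(G_{11}\vee G_{12})$. Counting the positions of $Y_1$ that can vary gives
\begin{equation}
\label{eq:count1}
H(Y_1|X_2,K)\le\E[G_{11}],\qquad H(Y_1|K)\le\E[G_{11}\vee G_{21}].
\end{equation}
Above its lowest $G_{21}$ positions, $Y_1$ contains the first $(G_{11}-G_{21})^+$ bits of $X_1$ free of interference. Given $K$, the pair $(S_1,Y_1)$ is thus equivalent to the first $G_{12}\vee(G_{11}-G_{21})$ bits of $X_1$ together with the lowest $G_{21}$ bits of $Y_1$. By \eqref{eq:prefix},
\begin{equation}
\label{eq:count2}
H(S_1,Y_1|U_1,K)\le\E[G_{21}]+B_1\big(G_{12}\vee(G_{11}-G_{21})\big).
\end{equation}
Together with the symmetric statements, this shows that $R_i\le\min_jJ_{i,j}$ implies \eqref{eq:layer}.

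Conversely, let functions $b_{i,\ell}$ be given, and take $Q$ constant. Let $X_1,X_2$ be uniform and independent of each other and of the states. Given $\Pi_k$, let $U_i$ be obtained from $X_i$ by erasing the $\ell$th bit with probability $b_{i,\ell}(\Pi_k)$, independently for all $i$ and $\ell$. Then \eqref{eq:prefix} holds with these functions. Equality holds in \eqref{eq:count1}. It also holds in \eqref{eq:count2}, because the lowest $G_{21}$ bits of $Y_1$ are uniform given $(U_1,X_1,K)$. Theorem~\ref{thm:det} now shows that $\mathcal C$ is the closure of the region \eqref{eq:layer}.

Finally,
\[
B_i(a)=\sum_{\ell=1}^L\E\big[b_{i,\ell}(\Pi_k)\Pr[a\ge\ell\,|\,\Pi_k]\big].
\]
If the state is Markov of order $k_0\le k$, the conditional probabilities depend only on $\Pi_{k_0}$. Replacing $b_{i,\ell}$ by its conditional expectation given $\Pi_{k_0}$ then changes nothing. This proves Theorem~\ref{thm:layer}.

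For $L=1$ and a memoryless state, \eqref{eq:layer} is \eqref{eq:bin}, because $\E[G_{i\bi}\vee(G_{ii}-G_{\bi i})]=\kappa_i$. This region is the projection of a compact polytope, so it is closed. Moreover, $\Tx_i$ can compute $S_i[t]=G_{i\bi}[t]X_i[t]$ from the state of its cross link alone. This proves Theorem~\ref{thm:binary}.

\subsection{Symmetric Channels}

Here $\tau_i=\rho_i=A$ and $\kappa_i=\kappa>p_c$. We also have
\begin{equation}
\label{eq:ids}
A-p_c=p_dq_c,\qquad A-\kappa=p_cp_dq_c.
\end{equation}
The constraints $b_i\le1$ can be dropped. Indeed, suppose that $b_i>1$ and replace it by $1$. Then \eqref{eq:binb} for user $i$ follows from \eqref{eq:bina}, and \eqref{eq:bind} for user $i$ follows from \eqref{eq:binc} because $A\le p_c+\kappa$. The constraints for the other user are only relaxed.

Constraints \eqref{eq:binb} and \eqref{eq:bind} say that $b\ge\Psi(b)$ coordinatewise, where
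\[
\Psi_i(b)=\frac{R_i}{A}\vee\frac{R_i-p_c+p_cb_\bi}{\kappa}.
\]
The map $\Psi$ is monotone and is a contraction in the maximum norm. Its fixed point $b^\circ$ is therefore the least solution of $b\ge\Psi(b)$. Substituting the equation for $b^\circ_\bi$ into that for $b^\circ_i$ and solving gives
\[
b_i^\circ=\max\Big\{\frac{R_i}{A},\ \frac{R_i-p_c+p_cR_\bi/A}{\kappa},\ \frac{\kappa(R_i-p_c)+p_c(R_\bi-p_c)}{\kappa^2-p_c^2}\Big\}.
\]
So a nonnegative pair lies in $\mathcal C$ exactly when $R_i\le p_d$ and $p_cb_i^\circ\le A-R_\bi$ for $i=1,2$. The three terms of the maximum give the second inequality in \eqref{eq:old} and the two inequalities in \eqref{eq:new}.

It remains to decide when \eqref{eq:old} is tight. For the choice $b_i=R_i/A$, constraints \eqref{eq:bina}--\eqref{eq:binc} reduce to \eqref{eq:old}. By \eqref{eq:ids}, constraint \eqref{eq:bind} becomes
\begin{equation}
\label{eq:test}
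p_dq_cR_i+R_\bi\le A.
\end{equation}
If $p_c\ge p_dq_cA$, then \eqref{eq:old} implies \eqref{eq:test}, so \eqref{eq:old} is tight.

Now let $p_c<p_dq_cA$, and consider $R_1=R_2=A^2/(A+p_c)$. We have $Aq_d=A-Ap_d<A-p_c\le p_d$. Since $A-p_d=p_cq_d$, this gives $A(A-p_d)\le p_cp_d$, which says that $R_i\le p_d$. So the point satisfies \eqref{eq:old}. At this point \eqref{eq:binb} and \eqref{eq:binc} force $b_i=R_i/A$, and \eqref{eq:test} reads $p_dq_cA\le p_c$, which is false. The point is therefore not achievable, and Corollary~\ref{cor:sym} is proved.

\section{Extension to the Gaussian Setting}
\label{sec:gauss}

We now prove the achievability part of Theorem~\ref{thm:gauss}. The descriptions $V_i=\tilde S_i$ are now random and continuous, so Lemma~\ref{lem:tree} does not apply to them directly. We use the conditional strong functional representation lemma of Li and El~Gamal~\cite[Theorem~1 and the discussion following it]{LEG}, in the following form.

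\begin{lemma}[\cite{LEG}]
\label{lem:sfrl}
Let $I_0=I(X;V|C)<\infty$. There exist a variable $\Omega$ independent of $(X,C)$, a countably valued $M=\phi(X,C,\Omega)$, and a function $\psi$, such that $(X,C,\psi(M,C,\Omega))$ has the law of $(X,C,V)$ and
\[
H(M|C,\Omega)\le I_0+\log(I_0+1)+4.
\]
\end{lemma}

Fix an input law and take $m$ independent copies of it. In this paragraph and the next, each symbol denotes the vector of its $m$ copies. Apply Lemma~\ref{lem:sfrl} with $X=X_i$, $V=\tilde S_i$, and $C=(U_i,K)$. Choose $\Omega_1$ and $\Omega_2$ independent of each other and of all inputs, auxiliary variables, states, and noises. Put $\Omega=(\Omega_1,\Omega_2)$ and $V_i=\psi_i(M_i,U_i,K,\Omega_i)$. Then $(V_1,V_2)$ has the same joint law with the channel variables as $(\tilde S_1,\tilde S_2)$.

Regard $m$ consecutive slots as one use of a larger Gaussian channel with power $m$. Apply Lemma~\ref{lem:tree} to it, with time-sharing variable $(T,\Omega)$ and descriptions $M_i$. The positive terms in \eqref{eq:I} satisfy
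\begin{align*}
I(X_1;Y_1|U_2,M_2,K,\Omega)&=I(X_1;Y_1,U_2,M_2,\Omega|K)\ge I(X_1;Y_1|U_2,V_2,K),\\
I(X_1;M_1,Y_1|U_1,U_2,M_2,K,\Omega)&=I(X_1;M_1,Y_1,U_2,M_2,\Omega|U_1,K)\ge I(X_1;V_1,Y_1|U_1,U_2,V_2,K),\\
I(X_1,U_2,M_2;Y_1|K,\Omega)&=I(X_1,U_2,M_2,\Omega;Y_1|K)\ge I(X_1,U_2,V_2;Y_1|K),\\
I(X_1,U_2,M_2;M_1,Y_1|U_1,K,\Omega)&=I(X_1,U_2,M_2,\Omega_2;M_1,Y_1,\Omega_1|U_1,K)\ge I(X_1,U_2,V_2;V_1,Y_1|U_1,K).
\end{align*}
The first two equalities hold because $(U_2,M_2,\Omega)$ is independent of $(U_1,X_1)$ given $K$. The third holds because $\Omega$ is independent of $(Y_1,K)$. The fourth holds because $\Omega_1$ is independent of $(X_1,U_1,U_2,M_2,\Omega_2,K)$ and $\Omega_2$ is independent of $(M_1,Y_1,\Omega_1,U_1,K)$. The inequalities follow from data processing and the chain rule. By Lemma~\ref{lem:sfrl}, the subtracted term $H(M_2|U_2,K,\Omega)$ exceeds $I(X_2;V_2|U_2,K)$ by at most $O(\log m)$.

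Dividing by $m$ and letting $m\to\infty$ shows that the conclusion of Lemma~\ref{lem:tree} also holds for $V_i=\tilde S_i$. The loss in Lemma~\ref{lem:gap} is bounded as in~\cite{TT}. Since $S_\bi-\tilde S_\bi\sim\mathcal{CN}(0,2I)$,
\[
\Delta_i=h(S_\bi|\tilde S_\bi,U_\bi,K)-h(Z_i)\le h(S_\bi-\tilde S_\bi)-h(Z_i)=N_i.
\]
Hence every input law satisfies
\begin{equation}
\label{eq:onebit}
\Big(\big(\min_jJ_{1,j}-N_1\big)^+,\ \big(\min_jJ_{2,j}-N_2\big)^+\Big)\in\mathcal C.
\end{equation}
With Section~\ref{sec:conv}, this proves Theorem~\ref{thm:gauss}. Theorem~\ref{thm:explicit} is derived from it in the Appendix.

\section{Conclusion and Future Directions}
\label{sec:concl}

We have determined the capacity region of the two-user binary and layered fading interference channels with Delayed-CSIT, under arbitrary correlation across links and arbitrary stationary ergodic dependence over time. The same four constraints per user give the capacity region of every injective deterministic channel with state.

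Several questions remain. Our Gaussian results are approximations, they assume memoryless fading, and we have not optimized the constant $7.2$. For states that are not Markov, Theorem~\ref{thm:layer} describes the region as a limit of linear programs and gives no rate of convergence. The decoder uses the full state, including the cross link into the other receiver, so the case of local receiver knowledge is not covered. Finally, we have not addressed the question in~\cite{VMA} of how the sum capacity scales with the number of users.

\appendix[Proof of Theorem~\ref{thm:explicit}]

We treat user one; user two is symmetric.

\subsection{Outer-Bound}

Fix an input law. With an independent $Z\sim\mathcal{CN}(0,1)$, define
\[
\hat f_i(s)=I(X_i;\sqrt s\,X_i+Z\,|\,U_i,T).
\]
By the I-MMSE identity~\cite{GSV}, $\hat f_i(s)$ is $\log e$ times the integral over $[0,s]$ of the minimum mean-square error in estimating $X_i$ from the noisy observation and $(U_i,T)$. At signal-to-noise ratio $s$, linear estimation bounds this error by $1/(1+s)$. So $\hat f_i\in\mathcal F$.

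The state is independent of $(T,U_i,X_i)$. Two Gaussian observations of $X_i$ with signal-to-noise ratios $s$ and $s'$ are equivalent to one with ratio $s+s'$. Hence $I(X_2;\tilde S_2|U_2,K)=\E\hat f_2(\gamma_{21})$ and $J_{1,2}=F_{1,2}(\hat f)$. Since $X_1$ and $X_2$ are independent given $T$, the Gaussian maximum-entropy bound and Jensen's inequality give $J_{1,1}\le F_{1,1}(\hat f)$ and $J_{1,3}\le F_{1,3}(\hat f)$.

For the last constraint, put $C=(\tilde S_1,U_1,K)$. Then
\begin{equation}
\label{eq:J4}
J_{1,4}=I(X_1;\tilde S_1|U_1,K)+h(G_{11}X_1+S_2|C)-\log(\pi e)-\E\hat f_2(\gamma_{21}).
\end{equation}
Given $G$, let $S'$ be $\mathcal{CN}(0,1+\gamma_{21})$ and independent of everything else. If $S_2$ is replaced by $S'$, the right-hand side of \eqref{eq:J4} becomes exactly $F_{1,4}(\hat f)-1$.

For independent $\eta,\zeta,\zeta'$, the data processing inequality $I(\zeta;\eta+\zeta+\zeta')\le I(\zeta;\zeta+\zeta')$ gives the known bound~\cite{Madiman}
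\[
h(\eta+\zeta)\le h(\eta+\zeta+\zeta')\le h(\eta+\zeta')+h(\zeta+\zeta')-h(\zeta').
\]
Apply this conditionally on $C$, with $\eta=G_{11}X_1$ and with $(\zeta,\zeta')$ equal to $(S_2,S')$ in both orders. We obtain
\begin{equation}
\label{eq:sandwich}
h(S_2|K)-h(S_2+S'|K)\ \le\ J_{1,4}-\big(F_{1,4}(\hat f)-1\big)\ \le\ h(S_2+S'|K)-h(S'|K)\ \le\ 1.
\end{equation}
The last step uses $\E[|S_2+S'|^2\,|\,G]\le2(1+\gamma_{21})$. Thus $J_{1,4}\le F_{1,4}(\hat f)$, and $\mathcal C\subseteq\mathcal R\subseteq\mathcal L$.

\subsection{Inner-Bound}

Let $f_1,f_2\in\mathcal F$ be given, and put $\lambda=\log(\pi e/6)<0.51$. Take $T$ constant and $X_i$ uniform on the centered square of side $\sqrt6$ in $\mathbb C$. Then $\E|X_i|^2=1$ and $h(X_i)=\log(\pi e)-\lambda$.

By the entropy power inequality, a sum of scaled copies of $X_1$ and $X_2$ and Gaussian noise has entropy at most $\lambda$ below that of a Gaussian of the same variance. So $J_{1,1}$ and $J_{1,3}$ are within $\lambda$ of their upper bounds, and the left-hand side of \eqref{eq:sandwich} is at least $-1-\lambda$. For any choice of $U_1$ and $U_2$, we therefore have
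\begin{equation}
\label{eq:shape}
J_{1,j}\ge F_{1,j}(\hat f)-2-\lambda,\qquad j=1,\ldots,4.
\end{equation}

We now choose $U_i$ so that $\hat f_i$ is close to $f_i$, and we drop the index $i$. Divide the square repeatedly into four equal squares, and let $\xi_\ell$ be the quadrant containing $X$ at step $\ell$. These digits are independent and uniform on four values. Let $U$ be obtained from $(\xi_1,\xi_2,\ldots)$ by erasing $\xi_\ell$ independently with probability
\[
b_\ell=\tfrac12\big[f(4^\ell-1)-f(4^{\ell-1}-1)\big].
\]
By \eqref{eq:class}, $b_\ell\in[0,1]$. Writing $\xi^r=(\xi_1,\ldots,\xi_r)$, we have $H(\xi^r|U)=f(4^r-1)$.

Fix $s\ge0$ and put $Y=\sqrt s\,X+Z$. Choose $r\ge0$ such that $x=(1+s)4^{-r}\in[1/2,2]$. Then
\[
\hat f(s)=f(4^r-1)-H(\xi^r|Y,U)+I(X;Y|\xi^r,U).
\]
Given $\xi^r$, the variance of $X$ is $4^{-r}$. Hence
\begin{align*}
I(X;Y|\xi^r,U)&\le I(X;Y|\xi^r)\le\log(1+s4^{-r})\le\log(1+x),\\
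H(\xi^r|Y,U)&\le H(\xi^r|Y)=2r-I(X;Y)+I(X;Y|\xi^r)\le\log\frac{4^r+s}{1+s}+\lambda\le\log\Big(1+\frac1x\Big)+\lambda,
\end{align*}
where we used $I(X;Y)\ge\log(1+s)-\lambda$. By \eqref{eq:class},
\[
-(\log x)^+\le f(4^r-1)-f(s)\le(-\log x)^+.
\]
Combining these estimates for $x\in[1/2,2]$ gives
\begin{equation}
\label{eq:profile}
f(s)-\log3-\lambda\le\hat f(s)\le f(s)+\log3\qquad\text{for all }s\ge0.
\end{equation}

Each expression in \eqref{eq:F} contains at most one added and one subtracted term involving $f_1$ or $f_2$. So \eqref{eq:shape} and \eqref{eq:profile} give $J_{i,j}\ge F_{i,j}(f)-2-2\lambda-2\log3$. By \eqref{eq:onebit} with $N_i=1$, the total loss per user is at most $3+2\lambda+2\log3<7.2$ bits. This proves Theorem~\ref{thm:explicit}.

\end{document}
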